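\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal detection and localization of multiple structural breaks in multivariate time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which breaks in the autocovariance function of a multivariate piecewise stationary process can be detected, and how precisely they can be located. Consider a break in a sample of size $T$ which has distance $\Delta$ from its neighbours and changes the first $p$ autocovariances by $\delta$ in Euclidean norm. Both answers depend on the effective size $\kappa^2=\delta^4/(\delta^2+p/\Delta)$. We construct a randomized procedure which detects the break once $\Delta\kappa^2$ exceeds a multiple of $\log(T/\Delta)+\log\log (4p)$, locates it with an error of order $\kappa^{-2}$ and exponential tails, and identifies the components involved. It needs no knowledge of $\Delta$, $p$ or $\delta$, and it controls false detections in finite samples. The number of breaks is arbitrary, the innovations are sub-Gaussian, and no mixing condition is imposed. Lower bounds show that both terms of the detection condition and the localization rate are minimax optimal. For small changes of a Gaussian process in a fixed direction we also find the exact constant in the detection boundary.
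\end{abstract}

\section{Introduction}\label{sec1}

A long time series is rarely stationary as a whole, but it can often be divided into segments on which its second order structure is constant. One then wants to know (1) whether there are breaks, (2) how many there are, (3) where they lie and (4) which components they affect.

\citet{PPD} treated these four questions together and without a parametric model, by comparing integrated periodograms on adjacent windows of length $N$. They consider a Gaussian linear process with finitely many breaks of fixed size, at distances proportional to the sample size $T$. Their test is consistent, and their detection rule finds all breaks and components with probability tending to one [Theorems 3.1, 3.2 and 4.1 of the arXiv version]. The window has to grow like a power of $T$, and the bound on the localization error is $N$. These results leave open how small and how close the breaks may be, and which precision is attainable.

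For the mean of independent observations the answers are known. A jump of size $\kappa$ at distance $\Delta$ from its neighbours can be detected if $\Delta\kappa^2\gtrsim\log(T/\Delta)$, and it can then be located with an error of order $\kappa^{-2}$ [see \citet{VFLR}, and \citet{CK} for dependent errors]. Optimal detection rates for high-dimensional means are given by \citet{LGS} and \citet{PCV}.

Less is known about the complete autocovariance function, which is an infinite-dimensional parameter. \citet{CP} derive the minimax rate for separating a jump at some frequency from a smoothly evolving spectrum, which is a different testing problem. \citet{ZC} localize breaks in high-dimensional spectra through smoothed periodograms under an eigengap condition, and \citet{MC} compare joint distributions at prescribed lags. \citet{Luo} obtain the optimal localization rate for a fixed collection of moments under geometric mixing.

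Two papers are closest to ours. \citet{MSB} consider one break in a geometrically mixing univariate series and approximate both regimes by AR($p$) models. They locate a jump of size $\delta$ in the coefficients with error $O_P(\delta^{-2})$, under a condition which requires at least $\delta\sqrt\Delta\gtrsim p^2\log T$. \citet{NKE} attain the minimax $L^2$ separation rate for testing the equality of two spectral densities when the two samples are given, and name the change point problem as a direction for further research.

In this paper we find the optimal rates in the model of \citet{PPD}, under weaker assumptions on the process. If a break changes the first $p$ autocovariances by $\delta$, put
\[
\kappa^{-2}=\frac1{\delta^2}+\frac{p}{\Delta\delta^4}.
\]
One procedure, which adapts to $p$, $\delta$ and $\Delta$ separately for each break, detects the break if
\[
\Delta\kappa^2\gtrsim\log(T/\Delta)+\log\log(4p)
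\]
and locates it with an error of order $\kappa^{-2}$ (Theorems \ref{thm:test} and \ref{thm:loc}). Neither statement can be improved (Theorem \ref{thm:lower}). The first term of $\kappa^{-2}$ is the error one would make if both spectra were known. The second is the price for learning how they differ, and it dominates for breaks which are only just detectable when $p$ is large. For the fixed breaks of \citet{PPD} the error drops from a power of $T$ to $O_P(1)$. For small changes in a fixed direction the detection boundary is exactly $\Delta\eps^2\mathcal I=4\log(T/\Delta)$, where $\eps$ is the amplitude of the change and $\mathcal I$ is the Fisher information (Theorem \ref{thm:exact}).

The method learns a classifier for the two regimes on long blocks, and applies it to short blocks near a possible break. Sample splitting for a projection direction is used by \citet{WS}, and classifiers trained on the outer parts of a sample by \citet{KJC}. Our selection of short intervals follows \citet{BCF} and \citet{PCV}. To handle the dependence we add independent Gaussian noise to the data and compare separated blocks with independent copies (Lemma \ref{lem:dec}). This combines the coupling of \citet{Wu} with a change of measure familiar from differential privacy [see \citet{Mir}]. The lower bounds use the mixture method [see \citet{IS}, \citet{Spo} and \citet{DS}].

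Section \ref{sec2} introduces the model. The test is developed in Section \ref{sec3}, the estimators in Section \ref{sec4}, and their optimality is discussed in Section \ref{sec5}. The proofs are in Section \ref{sec6}, with technical details in Section \ref{sec7}.

\section{Piecewise stationary processes and the size of a break}\label{sec2}

We write $(s,t]$ for the set of integers in this interval, $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Let $0=\tau_0<\tau_1<\dots<\tau_{K+1}=T$ be integers. We observe the $\R^d$-valued variables
\begin{equation}\label{model}
X_t=\sum_{l=0}^\infty\Psi_l^{(j)}Z_{t-l},\qquad t\in(\tau_j,\tau_{j+1}],\quad j=0,\dots,K,
\end{equation}
and call $(\tau_j,\tau_{j+1}]$ segment $j$. The number $K$, the break points $\tau_1,\dots,\tau_K$ and the coefficients are unknown and may depend on $T$.

\begin{assumption}\label{ass}
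For some constant $B\ge1$ the following conditions hold.
\begin{itemize}
\item[i)] The $Z_t$ are independent and identically distributed. Their coordinates are independent with mean $0$, variance $1$ and $\E\exp(Z_{t,a}^2/B^2)\le2$.
\item[ii)] The numbers $\psi_l=\max_j\|\Psi_l^{(j)}\|$ satisfy $\sum_{l\ge0}(1+l)^2\psi_l^2\le B^2$.
\end{itemize}
\end{assumption}

This assumption is in force throughout. It is weaker than that of \citet{PPD}, who take Gaussian innovations and $\sum_l l\psi_l<\infty$. Unless stated otherwise, $c,C,C_0,C_1$ are positive constants which depend only on $d$ and $B$, and $c,C$ may change from line to line.

Let $\Gamma_j(h)=\sum_l\Psi_{l+h}^{(j)}(\Psi_l^{(j)})^\top$ and $f_j$ denote the autocovariance function and the spectral density on segment $j$. For $1\le j\le K$ and $p\ge1$ define
\[
\Delta_j=\min\{\tau_j-\tau_{j-1},\tau_{j+1}-\tau_j\},\qquad
v_j(p)=\big(\Gamma_j(h)-\Gamma_{j-1}(h)\big)_{0\le h<p}\in\R^{pd^2},
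\]
and $\delta_j(p)=\|v_j(p)\|$. The \emph{effective size} of the $j$th break is given by
\begin{equation}\label{kappa}
\kappa_j(p)^2=\frac{\delta_j(p)^4}{\delta_j(p)^2+p/\Delta_j}.
\end{equation}
To see its meaning, note that $v_j(p)$ can be estimated with an error of norm about $\sqrt{p/\Delta_j}$. The projection of $v_j(p)$ on such an estimate has length about $\kappa_j(p)$.

A superscript $aa'$ indicates that only the entries $(a,a')$ and $(a',a)$ of each matrix are retained. Thus $\kappa_j^{aa'}(p)$ measures the change in the component $(a,a')$ of the spectral density.

\section{Testing for structural breaks}\label{sec3}

Fix a level $\alpha\in(0,1/2]$ and a minimal block length $b_0$. We work with $Y_t=X_t+\xi_t$, where the $\xi_t$ are simulated independent $\mathcal N(0,I_d)$ vectors. The added noise does not change the jumps $v_j(p)$. For a block $I=(s,s+b]$ and $p\le b/2$ let
\[
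V_p(I)=\Big(\frac1{b-h}\sum_{t=s+h+1}^{s+b}Y_tY_{t-h}^\top\Big)_{0\le h<p}\in\R^{pd^2}.
\]
Given a centre $t$ and a length $n$, the four \emph{training blocks} are
\[
L_2=(t-4n,t-3n],\quad L_1=(t-2n,t-n],\quad R_1=(t+n,t+2n],\quad R_2=(t+3n,t+4n].
\]
Let $u_p$ be the unit vector in the direction of $V_p(R_2)-V_p(L_2)$, or a fixed unit vector if this difference vanishes, and put
\begin{equation}\label{W}
W_p=\ip{u_p}{V_p(R_1)-V_p(L_1)}.
\end{equation}

For a power of two $b\in[b_0,T/3]$ set $m=m(b)=\lceil450\log(T/(\alpha b))\rceil$. Divide the time axis into the cells $(4ib,4(i+1)b]$. The first quarter $E_i$ of cell $i$ is used for testing, and its third quarter $F_i$ is reserved for localization.

A \emph{candidate} is a triple $(b,k,n)$ in which $k$ is an integer, $n\ge20mb$ is a power of two, and the centre $t=4kb$ satisfies $(t-4n,t+4n]\subset(0,T]$. Its \emph{interval} $J$ is the union of the cells $k-m,\dots,k+m$, so that $|J|=4b(2m+1)\le9mb$. Let $\hat p$ maximize $W_p$ over
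\[
\mathcal P=\{2^s:\ s=0,1,\dots,\ s\le e^{n/b},\ 4^s\le b\}.
\]
Here and below ties are resolved in favour of the smallest value. The candidate classifies a block $I$ of length $b$ by
\[
\eta(I)=\operatorname{sign}\Big\langle u_{\hat p},\,V_{\hat p}(I)-\tfrac12\big(V_{\hat p}(L_1)+V_{\hat p}(R_1)\big)\Big\rangle .
\]

\medskip\noindent\textbf{Step I (testing for structural breaks)}
A candidate and its interval are called \emph{significant} if
\[
S:=\sum_{i=1}^m\big\{\eta(E_{k+i})-\eta(E_{k-i})\big\}\ge\frac{3m}2 .
\]
The hypothesis $H_0:K=0$ is rejected if there is a significant candidate.

\medskip
Put $\ell_j(p)=\log(T/(\alpha\Delta_j))+\log\log(4p)$. We call the break point $\tau_j$ \emph{detectable} if, for some $p\ge1$,
\begin{equation}\label{detect}
\Delta_j\ge C_1\max\{b_0,\kappa_j(p)^{-2}\}\,\ell_j(p).
\end{equation}
In this case $\rho_j$ denotes the smallest value of $\max\{b_0,\kappa_j(p)^{-2}\}$ among all $p$ which satisfy \eqref{detect}.

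\begin{theorem}\label{thm:test}
There are constants $C_0,C_1$ with the following property. For all $T$, $\alpha$ and $b_0\ge C_0$ there is an event $\Omega$ with $\P(\Omega)\ge1-\alpha$ on which:
\begin{itemize}
\item[a)] Every significant interval contains a break point. In particular, the test has level $\alpha$.
\item[b)] Every detectable break point $\tau_j$ lies in a significant interval of length at most
\[
\min\big\{\Delta_j/100,\ C\rho_j\log(T/(\alpha\rho_j))\big\}.
\]
\end{itemize}
\end{theorem}

\begin{rem}\label{rem:b0}
Since $\kappa_j(p)\le C$, condition \eqref{detect} for a constant $b_0$ has the form $\Delta_j\kappa_j(p)^2\ge C\ell_j(p)$, and $\rho_j$ is of order $\kappa_j(p)^{-2}$. The critical value contains no unknown quantity. If no bound on $B$ is available, any sequence $b_0\to\infty$ can be used for large $T$. This costs nothing in \eqref{detect} or in $\rho_j$ for breaks with $\kappa_j(p)^2\le1/b_0$.
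\end{rem}

\section{Detecting the number and location of break points}\label{sec4}

\noindent\textbf{Step II (counting and localization)}
Go through the significant candidates in the lexicographic order of $(b,k,n)$. Accept a candidate if its interval is disjoint from all intervals accepted before, and let $\hat K$ be the number of accepted intervals. For each of them estimate the break point by $4b\hat\imath$, where $\hat\imath$ minimizes
\[
r\mapsto\sum_{i=k-m}^r\eta(F_i),\qquad k-m\le r\le k+m .
\]

\begin{theorem}\label{thm:loc}
Let $b_0\ge C_0$, and let $\Omega$ be the event of Theorem \ref{thm:test}.
\begin{itemize}
\item[a)] On $\Omega$ we have $\hat K\le K$. Every detectable $\tau_j$ lies in an accepted interval, which contains no other break point and obeys the length bound of Theorem \ref{thm:test}b). If all break points are detectable, then $\hat K=K$ on $\Omega$.
\item[b)] The estimate $\hat\tau_j$ obtained from this interval satisfies
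\[
\P\big(\Omega\cap\{|\hat\tau_j-\tau_j|>x\rho_j\}\big)\le Ce^{-cx}\qquad\text{for all }x>0 .
\]
\end{itemize}
\end{theorem}

The guarantee for $\tau_j$ depends only on its own size and spacing, so other breaks may be undetectable. By a union bound, $|\hat\tau_j-\tau_j|\le C\rho_j\log(K/\alpha)$ holds for all detectable break points simultaneously with probability at least $1-2\alpha$.

\medskip\noindent\textbf{Step III (identification of the components)}
Consider all triples $(t,n,p)$ in which $n\ge b_0$ and $p$ are powers of two, $t$ is a multiple of $n$, $(t-4n,t+4n]\subset(0,T]$ and $p(p+\ell)\le n$, where $\ell=\log(T/(\alpha n))+\log\log(4p)$. A triple is \emph{adapted} to an accepted interval $J$ if $J\subset(t-n,t+n]$ and $(t-4n,t+4n]$ meets no other accepted interval. Let $W_p^{aa'}$ be the statistic \eqref{W} computed from $V_p^{aa'}$. Report the component $(a,a')$ at $J$ if $W_p^{aa'}>b_0\sqrt{\ell/n}$ for some adapted triple.

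\begin{theorem}\label{thm:comp}
Let $b_0\ge C_0$ and suppose that all break points are detectable. With probability at least $1-2\alpha$ we have $\hat K=K$, and the following statements hold for all $j,a,a'$.
\begin{itemize}
\item[a)] If $[f_j]_{aa'}=[f_{j-1}]_{aa'}$, the component $(a,a')$ is not reported at $\tau_j$.
\item[b)] If $\Delta_j\kappa_j^{aa'}(p)^2\ge C_1b_0^2\ell_j(p)$ for some $p$, it is reported at $\tau_j$.
\end{itemize}
\end{theorem}

Consider the setting of \citet{PPD}, in which $K$, the spectra $f_j\ne f_{j-1}$ and the limits of $\tau_j/T$ are fixed. With $\alpha=1/T$ and $b_0^2=o(T/\log T)$, all conditions hold for large $T$. Hence the number of breaks and the components are recovered with probability tending to one, and $\hat\tau_j-\tau_j=O_P(b_0)$. Here $b_0$ may be a large constant or diverge arbitrarily slowly.

The next result translates \eqref{detect} into two familiar distances. The first is the distance of the spectral distributions on which the method of \citet{PPD} is based,
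\[
D_j=\sup_{\omega\in[0,1]}\max_{a,a'}\Big|\int_0^{\omega\pi}[f_j-f_{j-1}]_{aa'}(\lambda)\,d\lambda\Big| .
\]
The second is $\delta_j=\lim_{p\to\infty}\delta_j(p)$, which is equivalent to $\|f_j-f_{j-1}\|_{L^2}$.

\begin{corollary}\label{cor}
Fix $b_0\ge C_0$, and let the constants depend on $b_0$ as well.
\begin{itemize}
\item[a)] If $\Delta_jD_j^2\ge C\log(T/(\alpha\Delta_j))$, then $\tau_j$ is detectable and $\rho_j\le CD_j^{-2}$.
\item[b)] Suppose that $\sum_{h\ge0}(1+h)^{2s}\|\Gamma_j(h)-\Gamma_{j-1}(h)\|_F^2\le R$ for some $s\ge1$, and put $\ell=\ell_j(\Delta_j)$. With constants depending also on $s$ and $R$, the condition
\[
\delta_j\ge C\Big\{\big(\ell/\Delta_j\big)^{1/2}+\big(\sqrt\ell/\Delta_j\big)^{2s/(4s+1)}\Big\}
\]
implies that $\tau_j$ is detectable and $\rho_j\le C\big(\delta_j^{-2}+\Delta_j^{-1}\delta_j^{-4-1/s}\big)$.
\end{itemize}
\end{corollary}

The hypothesis of part b) always holds with $s=1$, by Lemma \ref{lem:lag}. Up to logarithms, detection begins at $\delta_j\asymp\Delta_j^{-2s/(4s+1)}$. The localization rate $\delta_j^{-2}$ is reached only at the larger size $\delta_j\asymp\Delta_j^{-s/(2s+1)}$.

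\section{Optimality}\label{sec5}

Let $\mathcal M(\Delta,p,\delta)$ be the class of Gaussian models \eqref{model} which satisfy Assumption \ref{ass} with $B=3$ and have $K=2$, $\Delta_j\ge\Delta$ and $\delta_j(p)\ge\delta$ for $j=1,2$. Put $\kappa^2=\delta^4/(\delta^2+p/\Delta)$, so that $\kappa_j(p)\ge\kappa$ in this class. We assume $p\delta\le1/4$. Up to the constant this is the whole range of interest, because Lemma \ref{lem:lag} shows that larger values of $p$ are never needed. Tests and estimators may be randomized.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $T\ge4\Delta$ and $p\delta\le1/4$.
\begin{itemize}
\item[a)] A test which has level $\alpha$ under Gaussian white noise has power at most
\[
\alpha+4(\alpha\Delta/T)^{1/2}\exp(3\Delta\kappa^2/2)
\]
at some model in $\mathcal M(\Delta,p,\delta)$.
\item[b)] Let $\bar s\to\infty$ with $2^{\bar s}\le\Delta^{1/4}$. For $1\le s\le\bar s$ choose $\delta^{(s)}$ such that $\Delta\kappa^2=\frac13\log\bar s$ when $(p,\delta)=(2^s,\delta^{(s)})$. Then such a test has power at most $\alpha+o(1)$ at some model in $\bigcup_s\mathcal M(\Delta,2^s,\delta^{(s)})$.
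\item[c)] For $1\le x\le\Delta\kappa^2$, every estimator $\hat\tau$ satisfies
\[
\sup_{\mathcal M(\Delta,p,\delta)}\P\big(|\hat\tau-\tau_2|\ge x/(2\kappa^2)\big)\ge e^{-56x}/8 .
\]
\end{itemize}
\end{theorem}

Part a) shows that the term $\log(T/(\alpha\Delta_j))$ in \eqref{detect} is necessary, and part b) shows that $\log\log(4p)$ is necessary when $p$ is unknown. By part c), both the rate and the exponential tail in Theorem \ref{thm:loc} are optimal.

The jumps constructed in the proof involve only lags below $p$ and have size of order $\delta$. Taking $p=1$ and $p\asymp\delta^{-1/s}$ therefore shows that the rates in Corollary \ref{cor} are minimax as well, apart from the iterated logarithm in b).

We finally determine the constant in the detection boundary for small changes in a fixed direction. This needs a more efficient statistic than $S$. For $k=1,2,\dots$ put
\[
\ell_k=\sqrt k,\qquad N=\lfloor Te^{-\ell_k}\rfloor,\qquad\nu=N/\ell_k,\qquad r=\lfloor\min\{\ell_k,\nu\}^{1/20}\rfloor .
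\]
Keep only those $k$ for which $r\ge r_T$, where $r_T\to\infty$ arbitrarily slowly. Let $t$ be a multiple of $\lceil N/r\rceil$ with $(t-N,t+N]\subset(0,T]$. In each of the sets $(t-N,t-N/r]$ and $(t+N/r,t+N]$ place $m$ blocks of length $b=\lfloor\nu^{3/4}\rfloor$, separated by gaps of length $g=\lfloor\nu^{2/3}\rfloor$, with $m$ as large as possible. Call them $I_i^-$ and $I_i^+$. From the data $Y=X+\xi/r$ compute $U_i=V_r(I_i^+)-V_r(I_i^-)$ and
\[
H=\sup_u\frac{\big(\sum_{i=1}^m\ip u{U_i}\big)^2}{\sum_{i=1}^m\ip u{U_i}^2}\qquad(0/0:=0).
\]
We say that $(t-N,t+N]$ is \emph{flagged} if $H>2\ell_k(1+10/r)$.

In the next theorem $T\to\infty$, the innovations are Gaussian, and $d$ and $B$ are fixed. For a continuous, positive definite spectral density $f$ and a direction $\dot f\ne0$ in $L^2$ let
\[
\mathcal I=\frac1{4\pi}\int_{-\pi}^\pi\tr\{(f^{-1}\dot f)^2\}\,d\lambda .
\]

\begin{theorem}\label{thm:exact}
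With probability tending to one, every flagged interval contains a break point. Moreover, let $\Delta$ and $\eps>0$ depend on $T$ in such a way that $\ell=\log(T/\Delta)$ satisfies
\[
\min\{\ell,\Delta/\ell\}/r_T^{20}\to\infty,\qquad\Delta\eps^2\mathcal I/\ell\to\vartheta\in(0,\infty).
\]
\begin{itemize}
\item[a)] Let $\vartheta>4$. Suppose that $\Delta_j=\Delta$, and that $f_{j-1}\to f$ and $(f_j-f_{j-1})/\eps\to\dot f$ in $L^2$. Then, with probability tending to one, some flagged interval contains $\tau_j$ and no other break point.
\item[b)] Let $\vartheta<4$. Let $\Psi,\Theta$ be real matrix polynomials with $\det\Psi(z)\ne0$ for $|z|\le1$, and put $f=\Psi\Psi^*/(2\pi)$ and $\dot f=\Psi(\Theta+\Theta^*)\Psi^*/(2\pi)$ at $z=e^{-i\lambda}$. For every sequence of tests with level $\alpha$ under the stationary model $f$, there are models with a break as in a) at which the power is at most $\alpha+o(1)$.
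\end{itemize}
\end{theorem}

\begin{rem}
The numerical constants in Steps I--III are chosen for the proofs and are far too conservative for samples of moderate size. The dimension $d$ is treated as fixed. Theorem \ref{thm:lower} is a minimax statement, so special alternatives, such as a change at one known lag, can be easier. We do not know the exact constant when the direction of the change involves a number of lags of order $\log(T/\Delta)$ or larger.
\end{rem}

\section{Appendix I: Proofs}\label{sec6}

We use four lemmas, which are proved in Appendix II. Lemmas \ref{lem:lag}, \ref{lem:conc} and \ref{lem:train} also hold, with the same proofs, for the quantities with superscript $aa'$.

\begin{lemma}\label{lem:lag}
We have $\sum_{h\ge0}(1+h)^2\|\Gamma_j(h)\|_F^2\le C$. If $\kappa_j(p)>0$, there is a power of two $q$ with $q\le2p$, $q\le C/\kappa_j(p)$ and $\kappa_j(q)\ge\kappa_j(p)/3$.
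\end{lemma}

\begin{lemma}\label{lem:conc}
Let $I$ be a block of length $b\ge2p$, and let $x,\lambda\ge1$ with $px\le b$. For every unit vector $u$,
\[
\P\big(|\ip u{V_p(I)-\E V_p(I)}|>C\lambda\sqrt{x/b}\,\big)\le2e^{-\lambda x}.
\]
If $p(p+x)\le b$, then also $\P\big(\|V_p(I)-\E V_p(I)\|>C\sqrt{(p+x)/b}\,\big)\le2e^{-x}$.
\end{lemma}

\begin{lemma}\label{lem:dec}
Let $Y=X+\varsigma\xi$ with $0<\varsigma\le1$, let $r\ge2$, and let $b\ge g\ge Cr^2/\varsigma^2$ be integers. Consider blocks $I_1,\dots,I_k$ of length $b$ and a set $O$, all in $(0,T]$, such that any two of these sets have distance greater than $g$. Let $\Q$ be the product of the laws of $Y_{I_1},\dots,Y_{I_k},Y_O$. Then every event $\mathcal A$ determined by these variables satisfies
\[
\P(\mathcal A)\le\Q(\mathcal A)^{1-1/r}\exp\Big(\frac{Crkb}{\varsigma^2g^2}\Big).
\]
\end{lemma}

We choose $C_0$ so large that, for $\varsigma=1$, $r=2$ and $g=b\ge C_0$, this gives
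\begin{equation}\label{dec}
\P(\mathcal A)\le\Q(\mathcal A)^{1/2}e^{k/2000}.
\end{equation}

\begin{lemma}\label{lem:train}
Consider training blocks of length $n\ge C_0$, and let $x,\lambda\ge1$.
\begin{itemize}
\item[a)] If $\max\{2p,px\}\le n$ and $I\in\{L_1,R_1\}$, then
\[
\P\big(|\ip{u_p}{V_p(I)-\E V_p(I)}|>C\lambda\sqrt{x/n}\,\big)\le2e^{-\lambda x}.
\]
\item[b)] Let $L_2$ lie in segment $j-1$ and $R_2$ in segment $j$. If $n\ge\Delta_j/20$, $q(q+x)\le n$ and $x\le cn\kappa_j(q)^2$, then $\ip{u_q}{v_j(q)}\ge c\kappa_j(q)$ with probability at least $1-8e^{-x}$.
\end{itemize}
\end{lemma}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:test}.}
\emph{Proof of part a):} Fix a candidate. Let $\mu(I)$ be the expectation of $\eta$ at an independent copy of $Y_I$, given the training blocks. Put
\[
\bar S=\sum_{i=1}^m\{\mu(E_{k+i})-\mu(E_{k-i})\}.
\]
We apply \eqref{dec} to the $2m$ test blocks, with $O$ the union of the training blocks. Under $\Q$ and given $Y_O$, the statistic $S$ is a sum of $2m$ independent variables in $[-1,1]$ with mean $\bar S$. Hoeffding's inequality gives $\Q(|S-\bar S|>m/4)\le2e^{-m/64}$. Hence
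\[
\P(|S-\bar S|>m/4)\le2e^{-m/128+m/1000}\le2e^{-m/150}\le2(\alpha b/T)^3 .
\]
There are at most $(T/b)^2/4$ candidates with block length $b$. Summing over the powers of two $b\le T/3$ shows that the event
\[
\Omega_0=\{|S-\bar S|\le m/4\text{ for all candidates}\}
\]
has probability at least $1-\alpha/2$. If $J$ contains no break point, all its test blocks have the same law. Then $\bar S=0$, and $J$ is not significant on $\Omega_0$.

\emph{Proof of part b):} Let $\tau_j$ be detectable and let $p$ attain $\rho_j$. Take $q$ from Lemma \ref{lem:lag} and put $\kappa=\kappa_j(q)$. Then $q^2\le C\rho_j$ and $\kappa^2\ge1/(9\rho_j)$. Let $A\ge1$ be a large constant, which is fixed before $C_1$. We define a candidate as follows:
\begin{itemize}
\item $b=b_j^*$ is the smallest power of two which is at least $A\rho_j$;
\item $n$ is the largest power of two which is at most $\Delta_j/5$;
\item $k$ is the index of the cell which contains $\tau_j$.
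\end{itemize}
For large $A$ we have $q^2\le b$ and $b\kappa^2\ge A/9$. By \eqref{detect}, $y=\Delta_j/b$ is at least $C_1\ell_j(p)/(2A)$. For large $C_1$ it follows that
\[
m\le450\,\ell_j(p)+450\log y+1\le y/1000,\qquad x:=n/b\ge y/10\ge100m,
\]
and that $e^x\ge\log_2(2p)$. Thus $(b,k,n)$ is a candidate, $q\in\mathcal P$, and $|J|\le9mb$ obeys the asserted bound. Its training and test blocks to the left of cell $k$ lie in segment $j-1$, and those to the right lie in segment $j$.

Apply Lemma \ref{lem:train}a) with $\lambda=2$ to each of the at most $e^x+1$ elements of $\mathcal P$, and Lemma \ref{lem:train}b) to $q$. Their conditions hold because $x/n=1/b$, all elements of $\mathcal P$ are at most $\sqrt b$, and $b\kappa^2$ is large. We obtain an event $\Omega_j$ of probability at least $1-16e^{-x}$ on which $\ip{u_q}{v_j(q)}\ge c\kappa$ and
\[
|\ip{u_{p'}}{V_{p'}(I)-\E V_{p'}(I)}|\le C/\sqrt b\qquad(p'\in\mathcal P,\ I\in\{L_1,R_1\}).
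\]
Since $W_{\hat p}\ge W_q$, we have on this event
\[
\ip{u_{\hat p}}{v_j(\hat p)}\ge c\kappa-C/\sqrt b\ge(c\sqrt A-C)/\sqrt b .
\]
Moreover, the threshold used by $\eta$ is within $C/\sqrt b$ of the midpoint of the two projected means. Each of these means therefore lies on the correct side of the threshold, at distance at least $(c\sqrt A-C)/\sqrt b$.

For large $A$, Lemma \ref{lem:conc} now shows that an independent block from either segment is classified correctly with probability at least $15/16$. Hence $\bar S\ge7m/4$, and the candidate is significant on $\Omega_0\cap\Omega_j$. Finally, $16e^{-x}\le\alpha\Delta_j/(2T)$ for large $C_1$, and $\sum_j\Delta_j\le T$. We let $\Omega$ be the intersection of $\Omega_0$ and all $\Omega_j$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:loc}.}
\emph{Proof of part a):} We argue on $\Omega$. The accepted intervals are disjoint and each contains a break point, so $\hat K\le K$. The length $4b(2m(b)+1)$ increases with $b$, because $m(b)\le m(2b)+313$ and $m\ge450$.

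Let $\tau_j$ be detectable, and consider the first significant candidate whose interval $J$ contains $\tau_j$. Its block length is at most $b_j^*$. So $J$ and the intervals of all earlier candidates obey the length bound of Theorem \ref{thm:test}b). Suppose that $J$ meets an interval accepted earlier. That interval contains a break point within distance $\Delta_j/50$ of $\tau_j$, and this can only be $\tau_j$. This contradicts the choice of $J$. Hence $J$ is accepted, which proves a).

\emph{Proof of part b):} Fix a block length $b\le b_j^*$, and let $i_0$ be the index of the cell containing $\tau_j$. Let $\mathfrak c_b$ be the first significant candidate of block length $b$ whose interval contains $\tau_j$, if there is one. By part a), on $\Omega$ the estimate $\hat\tau_j$ comes from $\mathfrak c_b$ for some $b\le b_j^*$.

Let $\mu_-$ and $\mu_+$ be the values of $\mu(I)$, for the classifier of $\mathfrak c_b$, at blocks $I$ in the segments $j-1$ and $j$. At most one summand of $\bar S$ involves cell $i_0$, and every other summand equals $0$ or $\mu_+-\mu_-$. On $\Omega$ we thus have
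\[
5m/4\le\bar S\le m\max\{\mu_+-\mu_-,0\}+2 .
\]
This gives $\mu_+-\mu_-\ge9/8$, and so $\mu_+\ge1/8$ and $\mu_-\le-1/8$.

If $\hat\imath=i_0+s$ with $s\ge1$, then $s\le2m$ and $\sum_{i=1}^s\eta(F_{i_0+i})\le0$. Let $\mathcal A_{b,s}$ be the event that $\mathfrak c_b$ exists, that $\mu_+\ge1/8$ and that this sum is at most $0$. Let $O$ be the union of the test and training blocks of all candidates of block length $b$ whose interval contains $\tau_j$. Then $\mathfrak c_b$, its classifier and $\mu_+$ are functions of $Y_O$.

The blocks $F_{i_0+1},\dots,F_{i_0+s}$ lie in segment $j$, within distance $9mb$ of $\tau_j$. They have distance greater than $b$ from each other and from all test blocks. The training blocks have distance at least $15mb$ from $\tau_j$. Hence \eqref{dec} applies to these $s$ blocks and $O$. Hoeffding's inequality gives $\Q(\mathcal A_{b,s})\le e^{-s/128}$, and therefore $\P(\mathcal A_{b,s})\le e^{-s/300}$.

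If $\hat\imath=i_0-s-1$ with $s\ge1$, then $\sum_{i=1}^s\eta(F_{i_0-i})\ge0$, and the same bound follows from $\mu_-\le-1/8$. In both cases $|\hat\tau_j-\tau_j|\le4b(s+2)$, and in the remaining cases the error is at most $8b$. Summing over $b=2^{-\nu}b_j^*$, we obtain for $x\ge24$
\[
\P\big(\Omega\cap\{|\hat\tau_j-\tau_j|>xb_j^*\}\big)\le\sum_{\nu\ge0}\ \sum_{s\ge2^\nu x/8}2e^{-s/300}\le Ce^{-cx}.
\]
Since $b_j^*\le2A\rho_j$, the assertion follows. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:comp}.}
On $\Omega$ the accepted intervals correspond one to one to the break points. For a triple adapted to the interval of $\tau_j$, the blocks $L_1,L_2$ thus lie in segment $j-1$ and $R_1,R_2$ lie in segment $j$.

Apply Lemma \ref{lem:train}a), with $x=\ell$ and a large constant $\lambda$, to all triples and all components. The total error probability is at most
\[
\sum_{n,p}4d^2\,\frac Tn\Big(\frac{\alpha n}T\Big)^{\lambda}(\log4p)^{-\lambda}\le\frac\alpha2,
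\]
where $n\le T/8$ and $p$ run through powers of two. If $C_0$ is large, then on $\Omega$ and outside this exceptional event every adapted triple satisfies
\begin{equation}\label{Wdev}
|W_p^{aa'}-\ip{u_p^{aa'}}{v_j^{aa'}(p)}|\le b_0\sqrt{\ell/n}.
\end{equation}
This proves a).

For b), take $q$ from Lemma \ref{lem:lag}, the power of two $n\in(\Delta_j/20,\Delta_j/10]$, and the multiple $t$ of $n$ nearest to $\tau_j$. For this triple $\log(10T/(\alpha\Delta_j))\le\ell\le C\ell_j(p)$. For large $C_1$ the conditions of Lemma \ref{lem:train}b) hold with $x=\lambda\ell$. On $\Omega$ the triple is adapted, because the interval of each $\tau_i$ has length at most $\Delta_i/100$. Except with probability $8e^{-\lambda\ell}\le\alpha\Delta_j/(2d^2T)$, we get
\[
\ip{u_q^{aa'}}{v_j^{aa'}(q)}\ge c\kappa_j^{aa'}(p)>2b_0\sqrt{\ell/n}.
\]
By \eqref{Wdev} the component is reported. A union bound over $j,a,a'$ completes the proof. \hfill$\Box$

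\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
For a), integrate the Fourier series of $f_j-f_{j-1}$ and apply the Cauchy--Schwarz inequality on dyadic blocks of lags. This gives
\[
D_j\le C\sum_{h\ge0}\frac{\|\Gamma_j(h)-\Gamma_{j-1}(h)\|_F}{1+h}\le C\sum_{s\ge0}2^{-s/2}\delta_j(2^s).
\]
Hence $\delta_j(p)\ge cD_jp^{3/8}$ for some $p=2^s$. As $\Delta_jD_j^2\ge1$, we obtain
\[
\kappa_j(p)^2\ge\tfrac12\min\{\delta_j(p)^2,\Delta_j\delta_j(p)^4/p\}\ge cD_j^2\sqrt p .
\]
The factor $\sqrt p$ absorbs the term $\log\log(4p)$ in \eqref{detect}, and a) follows.

For b), take $p=\lceil(2R/\delta_j^2)^{1/(2s)}\rceil$. Then $\delta_j(p)^2\ge\delta_j^2/2$ and $p\le C\delta_j^{-1/s}\le\Delta_j$. Thus $\kappa_j(p)^{-2}\le C(\delta_j^{-2}+\Delta_j^{-1}\delta_j^{-4-1/s})$, and the hypothesis implies \eqref{detect}. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:lower}.}
For a block $I$ and $\theta\in\R^p$ let $\P_{\theta,I}$ be the model in which $X_t=Z_t$, except that
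\[
X_{t,2}=Z_{t,2}+\sum_{l=0}^{p-1}\theta_lZ_{t-l,1}\qquad(t\in I).
\]
It satisfies Assumption \ref{ass} with $B=3$ if $p\|\theta\|\le1/2$. On $I$ we have $[\Gamma(h)]_{21}=\theta_h$, so both breaks have $\delta_j(p)\ge\|\theta\|$.

We may reveal the whole sequence $\zeta=(Z_{t,1})_t$ to the statistician. Given $\zeta$, the second coordinate is Gaussian with identity covariance and mean $M_\theta\zeta$, where $M_\theta$ has the entries $\theta_{t-s}$ in the rows $t\in I$. Note that $\|M_\theta\|\le\|\theta\|_1$ and $\tr(M_\theta^\top M_{\theta'})=|I|\ip\theta{\theta'}$.

Let $\Lambda_{\theta,I}$ be the likelihood ratio with respect to white noise. For disjoint blocks, $\E_0\Lambda_{\theta,I}\Lambda_{\theta',I'}=1$. For a common block of length $\Delta$ and $\|\theta\|_1,\|\theta'\|_1\le1/2$,
\begin{equation}\label{second}
\E_0\Lambda_{\theta,I}\Lambda_{\theta',I}=\E\exp\ip{M_\theta\zeta}{M_{\theta'}\zeta}\le\exp\big(\Delta\ip\theta{\theta'}+2\Delta\|\theta\|_1^2\|\theta'\|^2\big).
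\end{equation}
Here we diagonalized the quadratic form and used $-\frac12\log(1-2z)\le z+2z^2$ for $|z|\le1/4$. If $\Lambda$ is a mixture of such ratios, the Cauchy--Schwarz inequality bounds the average power of a level $\alpha$ test by $\alpha+\{\alpha(\E_0\Lambda^2-1)\}^{1/2}$. We write $w=\Delta\kappa^2$ and note that $\min\{\Delta\delta^2,\Delta^2\delta^4/p\}\le2w$.

\emph{Proof of part a):} Choose independent signs $\theta_l=\pm\delta/\sqrt p$. Choose $I$ uniformly among the blocks $(i\Delta,(i+1)\Delta]$ with $1\le i\le\lfloor T/\Delta\rfloor-2$, of which there are at least $T/(4\Delta)$. For independent copies $\theta,\theta'$,
\[
\E e^{\Delta\ip\theta{\theta'}}=\cosh(\Delta\delta^2/p)^p\le e^{2w}.
\]
The last term in \eqref{second} is $2p\Delta\delta^4\le\Delta\delta^2/(8p)\le1+w$. Hence $\E_0\Lambda^2-1\le4(\Delta/T)e^{3w+1}$, which gives a).

\emph{Proof of part b):} Fix $I=(\Delta,2\Delta]$ and choose $s$ uniformly. Let $\theta$ have independent signs on the lags $2^{s-1}\le l<2^s$, vanish elsewhere and have norm $\delta^{(s)}$. We have $\Delta(\delta^{(s)})^2\le2w2^{\bar s/2}$ once $w\ge1$. So $2^s\delta^{(s)}\to0$ uniformly in $s$, and the last term in \eqref{second} is at most $8w^2/\sqrt\Delta=o(1)$. Different values of $s$ give $\ip\theta{\theta'}=0$, and equal values give $\E e^{\Delta\ip\theta{\theta'}}\le e^{2w}$ as before. Thus $\E_0\Lambda^2\le(1+o(1))(1+\bar s^{-1/3})\to1$.

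\emph{Proof of part c):} Put $r=\lceil x/\kappa^2\rceil$, so that $r\le\min\{\Delta,2x/\kappa^2\}$. We compare $I=(\Delta,2\Delta]$ with $I'=(\Delta,2\Delta+r]$. For two laws with Kullback--Leibler divergence $\mathrm{KL}$, the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$ [see Lemma 2.6 in \citet{Tsy}]. So under one of the two laws, $\hat\tau$ errs by at least $r/2$ with probability at least $\frac14e^{-\mathrm{KL}}$.

If $32\Delta\delta^2\ge p$, then $\delta^2\le33\kappa^2$. A fixed $\theta$ of norm $\delta$ gives $\mathrm{KL}=r\delta^2/2\le33x$, and we are done.

Otherwise $x\le\Delta^2\delta^4/p\le p/1024$. Draw $\theta\sim\mathcal N(0,\sigma^2I_p)$ with $\sigma^2=2\delta^2/p$. By the Chernoff bound for the chi-square distribution, $\delta\le\|\theta\|\le2\delta$ holds except with probability $2e^{-p/16}\le2e^{-64x}$. In that range both models belong to $\mathcal M(\Delta,p,\delta)$.

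Given $\zeta$, the two mixtures are centred Gaussian laws whose covariances $\Sigma,\Sigma'$ dominate the identity. The sum of their two divergences is
\begin{equation}\label{KL}
\tfrac12\tr\{\Sigma^{-1}(\Sigma'-\Sigma)\Sigma'^{-1}(\Sigma'-\Sigma)\}\le\tfrac12\|\Sigma'-\Sigma\|_F^2 .
\end{equation}
The nonzero entries of $\Sigma'-\Sigma$ are $\sigma^2\sum_{l<p}\zeta_{s-l}\zeta_{t-l}$, for $s,t\in I'$ not both in $I$. There are $r$ diagonal entries, each with second moment at most $3\sigma^4p^2$. There are at most $4r\Delta$ others, each with second moment $\sigma^4p$. Since $1\le\Delta\delta^2\le\Delta/p^2$, we have $p\le\Delta$, and
\[
\mathrm{KL}\le r\delta^4(6+8\Delta/p)\le14r\Delta\delta^4/p\le28r\kappa^2\le56x .
\]
The supremum in c) is therefore at least $\frac14e^{-56x}-2e^{-64x}\ge\frac18e^{-56x}$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:exact}.}
Consider an interval without a break point, and let $\Q$ make its $2m$ blocks independent. Under $\Q$ the $U_i$ are independent and symmetric. As in \citet{EE}, $H$ then has the law of $\|\Pi\sigma\|^2$. Here $\sigma$ is a vector of independent signs, and $\Pi$ is an independent orthogonal projection of rank at most $rd^2$, namely the projection on the column space of the matrix with rows $U_i$.

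Inequality \eqref{mgf} below gives $\E_\Q e^{(1-1/r)H/2}\le r^{rd^2/2}\le e^{\ell_k/r}$ for large $T$. Lemma \ref{lem:dec} applies with $\varsigma=1/r$, and its exponent is at most $Cr^3\ell_k\nu^{-1/3}\le\ell_k/r$. So the interval is flagged with probability at most
\[
\exp\{2\ell_k/r-(1-1/r)^2(1+10/r)\ell_k\}\le\exp\{-\ell_k(1+5/r)\}.
\]
For each $k$ there are at most $2re^{\ell_k}$ intervals. The total probability is therefore at most $\sum_{k:\ell_k\ge r_T}2\ell_ke^{-5\sqrt{\ell_k}}$, which tends to zero.

\emph{Proof of part a):} Fix a small $\beta>0$, and take the smallest $k$ with $N\le(1-\beta)\Delta$. Then $N\sim(1-\beta)\Delta$, $\ell_k\sim\ell$ and $r\ge r_T$ for large $T$. Also $m\to\infty$, $mb\sim N$ and $b\eps^2\to0$. Let $t$ be the grid point nearest to $\tau_j$. The interval contains $\tau_j$ and no other break point. The blocks $I_i^-$ lie in segment $j-1$, and the blocks $I_i^+$ lie in segment $j$.

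Fix a nonzero Hermitian trigonometric polynomial $\phi$ with $\phi(-\lambda)=\overline{\phi(\lambda)}$. There is a vector $u$, supported on finitely many lags, whose inner product with the autocovariances of any spectral density $\tilde f$ is $\int\tr(\phi\tilde f)$. Put $y_i=\ip u{U_i}$. Then
\[
\E y_i=\eps\Big(\int\tr(\phi\dot f)+o(1)\Big),\qquad b\,\E y_i^2\to8\pi\int\tr\{(\phi f)^2\},
\]
uniformly in $i$. For the second relation recall that $\Var(Y^\top GY)=2\tr\{(G\Sigma)^2\}$ for symmetric $G$ and $Y\sim\mathcal N(0,\Sigma)$. By Parseval's identity, each of the two blocks contributes $4\pi\int\tr\{(\phi f)^2\}$ in the limit. Their covariance is $o(1/b)$, because they are more than $g$ apart and $\sum_h(\sum_l\psi_{l+h}\psi_l)^2\le C$.

We have $y_i=Y^\top G_iY$ for symmetric matrices $G_i$ with disjoint supports and $\|G_i\|=O(1/b)$. The covariance matrix of $Y$ has bounded norm, and both $\E y_i^4$ and $\E\|G_iY\|^4$ are $O(b^{-2})$. The Gaussian Poincar\'e inequality $\Var F(Y)\le\|\Sigma\|\,\E\|\nabla F(Y)\|^2$ thus yields
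\[
\Var\Big(\sum_iy_i\Big)=O(m/b),\qquad\Var\Big(\sum_iy_i^2\Big)=O(m/b^2).
\]
Since $mb\eps^2\to\infty$, it follows that
\[
H\ge\frac{(\sum_iy_i)^2}{\sum_iy_i^2}=(1-\beta)\Delta\eps^2\Bigg\{\frac{\big(\int\tr(\phi\dot f)\big)^2}{8\pi\int\tr\{(\phi f)^2\}}+o_P(1)\Bigg\}.
\]
If $\phi$ approximates $f^{-1}\dot ff^{-1}$ in $L^2$, the fraction approaches $\mathcal I/2$. As $\vartheta>4$, we can choose $\beta$ and $\phi$ such that the right side divided by $\ell$ has a limit greater than $2$. The interval is then flagged with probability tending to one.

\emph{Proof of part b):} Put $M=\lfloor T/(3\Delta)\rfloor-1$. For $1\le i\le M$ use the filter $\Psi(I_d-\eps\Theta/2)$ on $((3i-2)\Delta,(3i-1)\Delta]$, the filter $\Psi(I_d+\eps\Theta/2)$ on $((3i-1)\Delta,3i\Delta]$, and $\Psi$ elsewhere. The middle break has spacing $\Delta$ and jump $\eps\dot f$.

Regard the filters as operators on sequences, and let $\mathsf D$ denote multiplication by $-1$, $1$ and $0$ on these three sets. We may reveal the whitened sequence
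\[
\Psi^{-1}X=\Big(I+\frac\eps2\mathsf D\Theta+\mathsf R\Big)Z,\qquad\mathsf R=\frac\eps2\Psi^{-1}(\mathsf D\Psi-\Psi\mathsf D)\Theta
\]
up to time $T$. For large $\Delta$, its part with $t\le0$ is independent of the rest and has the same law in all models. The commutator has a bounded number of nonzero entries, so $\|\mathsf R\|_F=O(\eps)$. By the identity in \eqref{KL} and Pinsker's inequality, deleting $\mathsf R$ changes the law by $O(\eps)$ in total variation.

After this deletion the likelihood ratios $\Lambda_1,\dots,\Lambda_M$ depend on disjoint stretches of the sequence. They are therefore independent and identically distributed under the null hypothesis. Write $I+G$ for the covariance under the $i$th alternative. Then $\|G\|=O(\eps)$ and
\[
\|G\|_F^2\sim\frac{\Delta\eps^2}{4\pi}\int\tr\{(\Theta+\Theta^*)^2\}=\Delta\eps^2\mathcal I .
\]
Under this alternative, $\log\Lambda_i$ has the law of $\frac12Z^\top GZ-\frac12\log\det(I+G)$. Its mean is asymptotic to $\|G\|_F^2/4$, and its variance is $\|G\|_F^2/2$. Hence $\log\Lambda_i/\log M\to\vartheta/4$ in probability.

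We conclude by truncation, as in \citet{DS}. For $\vartheta/4<a<1$, the variables $\Lambda_i1\{\Lambda_i\le M^a\}$ have null mean tending to $1$ and null variance at most $M^a$. Thus $M^{-1}\sum_i\Lambda_i\to1$ in $L^1$, and the average power is at most $\alpha+o(1)$. \hfill$\Box$

\section{Appendix II: technical details}\label{sec7}

Let $\zeta$ have independent centred coordinates with $\E e^{s\zeta_i}\le e^{\sigma^2s^2/2}$ for all $s$. The Hanson--Wright inequality [see Theorem 1.1 in \citet{RV}] states that, for a universal constant $C$, every matrix $G$ and all $x>0$,
\begin{equation}\label{HW}
\P\Big(|\zeta^\top G\zeta-\E\zeta^\top G\zeta|>C\sigma^2\big(\|G\|_F\sqrt x+\|G\|x\big)\Big)\le2e^{-x}.
\end{equation}
Moreover, if $\gamma$ is an independent standard Gaussian vector and $0\le2\lambda\sigma^2\|M\|^2<1$, then
\begin{equation}\label{mgf}
\E e^{\lambda\|M\zeta\|^2}=\E e^{\sqrt{2\lambda}\ip\gamma{M\zeta}}\le\E e^{\lambda\sigma^2\|M^\top\gamma\|^2}=\det(I-2\lambda\sigma^2MM^\top)^{-1/2}.
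\end{equation}
Both inequalities extend to infinitely many coordinates by truncation. They apply to the innovations and to $\xi$ with $\sigma\le C$.

\subsection{Proof of Lemma \ref{lem:lag}}

We have $(1+h)\|\Gamma_j(h)\|\le\sum_l(1+l+h)\psi_{l+h}\psi_l$. By Minkowski's inequality, the $\ell^2$ norm of this sequence is at most $B\sum_l\psi_l\le2B^2$. This is the first claim. It implies $\delta_j(p)\le C$ and $\delta_j(q)^2\ge\delta_j(p)^2-C/q^2$ for all $p,q$.

Let $q$ be the smallest power of two which is at least $\min\{p,C'/\delta_j(p)\}$, for a large constant $C'$. Then $q\le2p$, $q\le C/\delta_j(p)\le C/\kappa_j(p)$ and $\delta_j(q)^2\ge\delta_j(p)^2/2$. By \eqref{kappa}, $\kappa_j(q)^2\ge\kappa_j(p)^2/8$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:conc}}

Write $u=(u_h)_{h<p}$ with $d\times d$ matrices $u_h$. Then $\ip u{V_p(I)}=Y_I^\top GY_I$, where $G$ has the block $u_h/(b-h)$ in the positions $(t,t-h)$. Hence $\|G\|_F^2\le2/b$ and $\|G\|\le2\sqrt p/b$. The vector $Y_I$ is the image of $(Z,\xi)$ under a linear map of norm at most $1+\sum_l\psi_l\le C$. The first claim follows from \eqref{HW}, since
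\[
\sqrt{\lambda x/b}+\lambda x\sqrt p/b\le2\lambda\sqrt{x/b}.
\]
For the second claim, apply the first with $p+x$ in place of $x$ and $\lambda=1+d^2\log5$ to a $1/2$-net of the unit sphere with at most $5^{pd^2}$ points. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:dec}}

Let $\bar I_i$ consist of $I_i$ and the $g$ integers preceding it. These sets are disjoint and do not meet $O$. Take independent copies $Z^{(0)},\dots,Z^{(k)}$ of the innovation sequence, and define $\tilde X_t$ by \eqref{model} with the following replacements:
\begin{itemize}
\item for $t\in I_i$, replace $Z_s$ by $Z_s^{(i)}$ whenever $s\notin\bar I_i$;
\item for $t\in O$, replace $Z_s$ by $Z_s^{(0)}$ whenever $s\in\bigcup_i\bar I_i$.
\end{itemize}
The $k+1$ pieces of $\tilde X$ are independent, and each has the same law as the corresponding piece of $X$. So $\tilde Y=\tilde X+\varsigma\xi$ has law $\Q$.

On $I_1\cup\dots\cup I_k\cup O$ we can write $X-\tilde X=M\zeta$, where $\zeta$ collects the innovations and their copies. Every innovation $Z_s$, $s\le t$, which is replaced in $X_t$ has lag $t-s>g$. The Schur test therefore gives
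\[
\|M\|\le2\sum_{l>g}\psi_l\le2B/\sqrt g .
\]
In each such pair $(t,s)$, either $t$ is one of the $kb$ points of $\bigcup_iI_i$, or $s$ is one of the at most $2kb$ points of $\bigcup_i\bar I_i$. Hence
\[
\|M\|_F^2\le6dkb\sum_{l>g}\psi_l^2\le6dB^2kb/g^2 .
\]

Given $\zeta$, the vectors $Y$ and $\tilde Y$ are Gaussian with covariance $\varsigma^2I$, and their means differ by $M\zeta$. The conditional likelihood ratio $\Lambda$, evaluated at $\tilde Y$, satisfies
\[
\E(\Lambda^r\mid\zeta)=\exp\{r(r-1)\|M\zeta\|^2/(2\varsigma^2)\}.
\]
Since $g\ge Cr^2/\varsigma^2$, inequality \eqref{mgf} yields $\E\Lambda^r\le\exp(Cr^2\|M\|_F^2/\varsigma^2)$. The assertion now follows from H\"older's inequality,
\[
\P(\mathcal A)=\E\big[1_{\mathcal A}(\tilde Y)\Lambda\big]\le\Q(\mathcal A)^{1-1/r}(\E\Lambda^r)^{1/r}.\tag*{$\Box$}
\]

\subsection{Proof of Lemma \ref{lem:train}}

For a), apply \eqref{dec} to the single block $I$ and $O=L_2\cup R_2$. Under $\Q$ the vector $u_p$ is independent of $Y_I$. Lemma \ref{lem:conc} with $2\lambda$ in place of $\lambda$ bounds the $\Q$-probability by $2e^{-2\lambda x}$, and a) follows.

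For b), write $V_q(R_2)-V_q(L_2)=v+z$ with $v=v_j(q)$, and put $\delta=\|v\|\ge\kappa_j(q)$. By Lemma \ref{lem:conc}, with probability at least $1-8e^{-x}$,
\[
|\ip vz|\le C\delta\sqrt{x/n}\le\delta^2/2,\qquad\|z\|\le C\sqrt{(q+x)/n}\le C\sqrt{\delta^2+q/\Delta_j}.
\]
On this event
\[
\ip{u_q}v\ge\frac{\delta^2/2}{\delta+\|z\|}\ge c\kappa_j(q).\tag*{$\Box$}
\]

\end{document}
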